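\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ADV}{\mathsf{ADVICE}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lx}{\mathtt{x}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\Rw}{\mathsf{R}}
\newcommand{\Cw}{\mathsf{C}}
\newcommand{\TB}{\textsc{TableBalance}}

\title{Pareto-Optimal Learning-Augmented Online Fractional Matching,\\ to Any Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bipartite fractional matching in which every arrival comes with an untrusted suggested allocation. For this problem, the robustness-consistency tradeoffs of known algorithms are well below the known impossibility bounds. We close the gap to any prescribed precision, over the entire range of robustness. The optimal tradeoff is computable, and for every fixed $\varepsilon>0$ a deterministic polynomial-time algorithm attains it up to a factor $1-\varepsilon$. This holds both with and without vertex weights. The optimal vertex-weighted tradeoff is also exactly the optimal tradeoff of fractional AdWords, Display Ads and generalized assignment. Our scheme does not give a closed formula, so we complement it with explicit bounds. These strictly improve the best previous guarantee, due to Lindermayr, Megow and Paul, at every robustness $r\in(0,1-1/e)$. They are tight at both ends: the optimal consistency is $1-(\frac14+o(1))r^2$ as $r\to0$, and it equals $1-1/e$ at $r=1-1/e$.
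\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is given in advance, and the vertices of the other side must be allocated as they appear. The optimal competitive ratio is $1-1/e$. This was shown first without weights \cite{KVV}, and then for fractional matching, vertex weights and several models of ad allocation \cite{KP,MSVV,BJN,AGKM,FKMMP}.

A learning-augmented algorithm \cite{MNS,LV} is also shown a suggested allocation for each arrival. It is \emph{$r$-robust} if it always earns an $r$-fraction of the optimum, and \emph{$c$-consistent} if it always earns a $c$-fraction of the value of the suggestions. Call $(r,c)$ \emph{attainable} if some online algorithm has both properties. For $r\in[0,1-1/e]$, let $c^*(r)$ be the largest attainable consistency for vertex-weighted fractional matching.

Following Mahdian, Nazerzadeh and Saberi \cite{MNS} and Spaeh and Ene \cite{SE}, Choo, Jin and Shin \cite{CJS} gave an algorithm, \textsc{LAB}, that beats a random choice between the advice and \textsc{Balance} at every intermediate robustness. Lindermayr, Megow and Paul \cite{LMP} improved its guarantee to
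\[
c^*(r)\ge 1+r+\ln(1-r),
\]
which is the best previous bound that we know of. In the other direction, Jin and Ma \cite{JM} proved $c^*(r)\le 1-(1-\sqrt{1-r})^2$, and \cite{CJS} obtained stronger numerical bounds for large $r$. At $r=1/2$ these results place $c^*$ between about $0.807$ and $0.914$. We therefore ask: \emph{What is the optimal tradeoff, and can an efficient algorithm attain it?}

\subsection{Our contributions}

Our main result answers both questions to any desired accuracy.

\begin{theorem}\label{thm:main}
There is a procedure that, given rational $r,c\in[0,1]$ and $\varepsilon\in(0,1)$, halts with one of the following outputs.
\begin{enumerate}
\item A deterministic polynomial-time algorithm for vertex-weighted online fractional matching with fractional advice that is $(1-\varepsilon)r$-robust and $(1-\varepsilon)c$-consistent.
\item A correct report that $(r,c)$ is not attainable, even with integral advice, randomization and unlimited computation.
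\end{enumerate}
The same statement holds for unweighted matching.
\end{theorem}

Thus every point of the Pareto frontier is attained in polynomial time up to a factor $1-\varepsilon$. Running the procedure on a grid computes the attainable region to any accuracy. Time is counted in arithmetic operations. The degree of the polynomial is absolute, but the constant factor is an iterated exponential in $1/\varepsilon$, so the scheme is not a practical one.

The algorithm handles much more general allocation problems, while the impossibility proof needs only vertex weights.

\begin{theorem}\label{thm:same}
The algorithm in the vertex-weighted case of Theorem~\ref{thm:main} extends to fractional AdWords, and to fractional Display Ads and generalized assignment with free disposal. Each of these problems has exactly the same attainable pairs as vertex-weighted fractional matching with integral advice.
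\end{theorem}

We do not obtain a formula for $c^*$. The next two theorems bound it explicitly; see Table~\ref{tab}. The first is proved by two simple algorithms.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] For $r\in(0,1-1/e)$, let $d=-r-\ln(1-r)$ and
\[
\kappa=\inf_{0<\sigma<1}\left[\frac{d}{1-\sigma}-\frac{(e^{\sigma-1}-1+r)_+}{\sigma}\right].
\]
Then $\kappa>0$ and $c^*(r)\ge 1-\frac{d}{1+\kappa}>1+r+\ln(1-r)$.
\item[(b)] As $r\to0$, we have $c^*(r)\ge1-(\frac14+O(\sqrt r))r^2$.
\end{enumerate}
\end{theorem}

The constant $\frac14$ is optimal by the bound of \cite{JM}. The curve of \cite{LMP} gives $\frac12$.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[(a)] If $(r,c)$ is attainable for vertex-weighted matching, then for every $\tau\in(1-c,1]$,
\[
(\tau-1+c)\bigl(r-\tau(1-e^{-1/\tau})\bigr)\le\tau\bigl(1-e^{-(1-c)/\tau}\bigr)\bigl(2-\tau-e^{-\tau}-r\bigr).
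\]
\item[(b)] No $(1-1/e)$-robust algorithm has consistency above $1-1/e$, even for unweighted matching with integral advice.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Robustness $r$ & $0.4$ & $0.5$ & $0.6$ & $1-1/e$\\
\midrule
\textsc{LAB} \cite{CJS} & 0.854 & 0.784 & 0.680 & 0.632\\
Lindermayr, Megow and Paul \cite{LMP} & 0.889 & 0.807 & 0.684 & 0.632\\
Lower bound of Theorem~\ref{thm:lower}(a) & 0.900 & 0.835 & 0.720 & 0.632\\
\midrule
Upper bound of Theorem~\ref{thm:upper} & 0.942 & 0.893 & 0.791 & 0.632\\
Previous upper bound \cite{JM,CJS} & 0.949 & 0.914 & 0.862 & 0.731\\
\bottomrule
\end{tabular}
\caption{Explicit bounds on $c^*(r)$, to three digits. The first three of our upper bounds use $\tau=0.25,\,0.35,\,0.57$. The algorithm of Theorem~\ref{thm:main} approaches $c^*$ itself.}
\label{tab}
\end{table}

The algorithm of Theorem~\ref{thm:main} allocates greedily according to prices, which it reads from a table of constant size. Whether a table is good enough is a finite, decidable condition. The main work is to show that if no table is good enough, then no algorithm is. A fixed-point argument produces a table whose prices are correct probability forecasts against its own bad inputs. We then assemble these inputs into one random instance that is hard for every algorithm.

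\subsection{Related work}

\paragraph{Matching with advice.}
Our model is that of \cite{CJS}, who list the gap between algorithms and hardness, and the extension to Display Ads and generalized assignment, as open problems. The tight tradeoff for two stages is due to \cite{JM}, and \cite{LMP} treat any number of stages. Earlier guarantees for Display Ads and generalized assignment appear in \cite{SE}. Our proof of Theorem~\ref{thm:lower}(a) uses the penalty that \cite{CJS} assign to unadvised vertices. It also uses the idea of \cite{LMP} that an advised vertex may spend its accumulated reserve. Our proof of Theorem~\ref{thm:upper}(b) iterates the common phase of the adversary of \cite{CJS}.

\paragraph{Approximating optimal online algorithms.}
G\"unther, Maurer, Megow and Wiese \cite{GMMW} introduced schemes that compute nearly optimal online algorithms. Such schemes are known for scheduling \cite{GMMW,MW,CYZ} and for the $k$-server problem in a fixed finite metric \cite{Mom}. Theorem~\ref{thm:main} is a result of this kind for two criteria and an unbounded number of offline vertices. Obtaining calibrated forecasts from a fixed point is a standard idea in forecasting; see \cite{FH}. Following the posterior probability of the adversary's type is standard in games with incomplete information \cite{AM}.

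\paragraph{Paper outline.}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:ub} proves the matching impossibility result. Section~\ref{sec:explicit} proves the explicit bounds, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\textbf{Online allocation.}
Each \emph{resource} $u$ has a budget $B_u>0$, revealed no later than its first use. \emph{Items} arrive one at a time, each with finitely many \emph{options}. Option $k$ places load $b_{u,k}\ge0$ on resource $u$, for finitely many $u$. The algorithm irrevocably splits at most one unit of the item among its options. The value of an allocation is $\sum_u\min\{B_u,\text{total load on }u\}$.

In fractional \emph{AdWords}, each option loads one resource. \emph{Vertex-weighted matching} is the case in which that load equals $B_u=w_u$, and \emph{unweighted matching} has $w_u=1$. In these problems excess load can be trimmed online, so the definitions agree with the usual ones. An AdWords instance is \emph{uniform} if all options of any one item have the same load. This is unweighted matching with real capacities on both sides.

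\textbf{Advice and performance measures.}
Each item comes with a suggested split. For matching, the advice is \emph{integral} if it forms an integral matching. We write $\ALG$, $\ADV$ and $\OPT$ for the values of the algorithm, the advice and the best allocation. An algorithm attains $(r,c)$ if $\E[\ALG]\ge\max\{r\cdot\OPT,\ c\cdot\ADV\}$ on every instance.

The value is concave in the allocation. Hence we may average algorithms, and we may assume that they are deterministic. The set of attainable pairs is closed. Indeed, deterministic algorithms form a product of simplices, which is compact, and the value on each instance is continuous on this product.

\textsc{Greedy} continuously uses an option that places the most load on resources that are not yet full. It earns at least $\OPT/2$, because its value bounds both the budget of the resources that it fills and the optimum's load on all other resources.

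\textbf{From matching to AdWords.}
The following lemma lets us use arbitrary bids in hard instances.

\begin{lemma}\label{lem:lift}
Let $(r,c)$ be attainable for vertex-weighted matching with integral advice. Fix $\gamma>0$ and a finite family of AdWords instances that have the same resources and whose advice respects the budgets. Some online algorithm has $\ALG\ge\max\{r\cdot\OPT,c\cdot\ADV\}-\gamma$ on every instance of the family. If the instances are uniform, attainability for unweighted matching suffices.
\end{lemma}

\begin{proof}
We may allow real capacities on both sides of a matching instance. Replace a vertex of capacity $z$ by $\lfloor mz\rfloor$ unit copies, multiply the advice by $m$, and round it down. It can then be presented online as an integral matching of the copies. After rescaling, the loss is $O(1/m)$ on a finite family. This proves the last assertion.

In general, round every positive load down to a power $\rho^{k_{uv}}$, where $v$ is the item and $\rho>1$ is close to $1$. Let $k_0=\max|k_{uv}|$. For $i=1,\dots,n$, create an offline vertex $(u,i)$ of weight $\rho^i$ and capacity $B_u\rho^{-i}$. When $v$ arrives, present online vertices $(v,i)$ of capacity $\rho^{-i}$, and join $(v,i)$ to each $(u,i+k_{uv})$ that exists.

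An allocation $y$ that respects the budgets lifts to a feasible matching, which sends $\rho^{-i}y_{uv}$ along this edge. Its value is multiplied by at least $n-2k_0$. We lift the advice in this way. Conversely, from the algorithm's matching $x$ define
\[
y_{uv}=\frac1n\sum_i\rho^i\,x_{(u,i+k_{uv}),(v,i)}.
\]
The online capacities give $\sum_uy_{uv}\le1$, and the offline capacities give $\sum_v\rho^{k_{uv}}y_{uv}\le B_u$. So $y$ has at least $1/n$ times the value of $x$. Take $n$ large.
\end{proof}

\section{Matching with advice from a price table}\label{sec:alg}

We first assume that the budgets sum to at most $1$ and aim for additive error $O(\eta)$. Section~\ref{sec:scale} removes the assumption. Let $1/\eta$, $1/\delta$ and $N\ge4$ be integers with $\delta+1/N\le\eta$. We fix $N$ and $\delta$ as functions of $\eta$ in Section~\ref{sec:cal}.

Add an unused resource so that the budgets sum to $1$. Resources not yet revealed are counted with it. Split every resource into $1/\delta$ equal pieces. Replace every option by $1/\delta$ options, of which the $i$th puts all of its load on the $i$th pieces. Spreading the advice and the optimum evenly preserves their values, and merging the pieces cannot decrease the algorithm's value. So we may assume $B_u\le\delta$. Uniform instances stay uniform.

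\paragraph{Price tables.}
Let $K=2N/\delta+1$. A \emph{word} is a string with at most $N$ letters $\lx$, at most $N$ letters $\la$ and at most $K$ bars. Let $\Theta$ be the set of words, and let $M=K|\Theta|/\delta$.

A \emph{census of order $j$} is a probability distribution $\mu_j$, with values in $\frac1M\mathbb Z$, on the words that have $j$ bars and end in a bar. For $j=0$ it is concentrated on the empty word. Cutting words after their $i$th bar turns $\mu_j$ into a census $\mu_i$ of order $i\le j$. A \emph{cell} consists of a census of some order $j$ and a word with $j$ bars. A \emph{table} $p$ assigns a price in $[\eta,1+\eta]$ to each of the finitely many cells.

\paragraph{Algorithm description.}
\TB{} processes each item continuously over a unit of time, during which the advice adds its loads at a constant rate. Let $x_u$ and $a_u$ be the loads of the algorithm and of the advice on $u$, divided by $B_u$ and capped at $1$. Both are frozen once $u$ is \emph{full}, meaning $x_u=1$. The algorithm keeps a census and, for each resource, a word that is initially empty.
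\begin{enumerate}
\item The price $p_u$ is the table entry for the current census and the word of $u$. At each instant, use an option $k$ maximizing $\sum_{u\text{ not full}}p_ub_{u,k}$.
\item When $a_u$ or $x_u$ reaches a new positive multiple of $1/N$, append $\la$ or $\lx$, respectively, to the word of $u$. Simultaneous letters are appended one at a time, with the $\la$'s first.
\item An \emph{epoch} ends as soon as the resources that received a letter in it have total budget at least $\delta$. Then append a bar to every word and update the census.
\end{enumerate}
To define the update, let $\nu_j$ be the budget-weighted distribution of the words after the $j$th bar. Divide each mass $\mu_{j-1}(\theta)$ among the extensions of $\theta$ in the proportions given by $\nu_j$. Round each share up or down to a multiple of $1/M$, keeping their sum. By induction, the resulting census $\mu_j$ is supported within the support of $\nu_j$, and
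\begin{equation}\label{eq:round}
\|\mu_j-\nu_j\|_1\le j|\Theta|/M\le\delta.
\end{equation}
Each resource receives at most $2N$ letters, so at most $K-1$ epochs end during the input. Afterwards we close the current epoch and add empty ones until there are $K$. In any epoch, the resources that receive a letter have total budget at most $2\delta$. Prices change only when a letter or a bar is written, so the algorithm runs in polynomial time.

\paragraph{Intuition behind the algorithm.}
Load on $u$ is worthless if $u$ would have become full anyway. The price $p_u$ should therefore estimate the probability that $u$ never becomes full. \textsc{Balance} uses $1-e^{x_u-1}$, and the algorithms of \cite{CJS,LMP} use more of the history of $u$. Our prices depend also on the census, so the treatment of one resource responds to what has happened to the others.

\subsection{Robustness and consistency analysis}

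We treat the two cases of Theorem~\ref{thm:main} together by means of a list $\cT$ of \emph{test functions}. In the weighted case, $\cT$ contains only $f(p)=p$. In the unweighted case, all instances are uniform and $\cT$ consists of
\[
f_i(p)=\min\{(p-(i-2)\eta)_+,\ \eta\},\qquad i=1,\dots,1/\eta+1.
\]
In both cases the tests are nondecreasing and $1$-Lipschitz, they lie in $[0,2]$ on the range of prices, and $\sum_{f\in\cT}f(p)\le p+\eta$.

A \emph{record} $(\mu,o,W)$ summarizes a possible execution. Here $\mu$ is a census of order $K$. For a word $\theta$ in its support, a position $t\ge1$ \emph{belongs to epoch $j$} if it lies after bar $j-1$ and not after bar $j$. Position $0$ belongs to epoch $0$. We require that, for each epoch, the words with a letter in it have mass at most $3\delta$. The numbers $o_t(\theta)\ge0$, for $0\le t\le|\theta|$, satisfy $\sum_to_t(\theta)\le1$ and describe when the optimum uses a resource. The label $W\in\{\Rw,\Cw\}$ says whether robustness or consistency is being tested.

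We now define several functions of $\theta$, and write $\mu[\cdot]$ for their means. Let $x$ and $a$ be the numbers of letters $\lx$ and $\la$, divided by $N$. Let $Z=\I\{x<1\}$. The \emph{target} is
\begin{equation}\label{eq:target}
\Gamma=\begin{cases}r\,(1-Z+Z\sum_to_t),&W=\Rw,\\ c\,(1-Z+Za),&W=\Cw.\end{cases}
\end{equation}
Let $Y_t$ be the cell formed by the first $t$ symbols of $\theta$ and the census $\mu_j$, where $j$ is the number of bars among these symbols. Put $p_t=p(Y_t)$. For an interval $I$ of epochs and a test $f$, let
\[
X^f_I=\frac1N\sum_{t:\,\theta_t=\lx}f(p_t),\qquad
A^f_I=\frac1N\sum_{t:\,\theta_t=\la}f(p_t),\qquad
O^f_I=\sum_tf(p_t)\,o_t,
\]
where each sum is restricted to positions belonging to $I$. For each of the two letters and each $i\le N$, a \emph{stretch} runs from the $(i-1)$st occurrence of that letter to the $i$th, inclusive. The $0$th occurrence is position $0$, and missing occurrences are placed at the last position. Set
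\[
\err=\frac1N\Bigl(4+\sum_{\text{stretches}}(\max p_t-\min p_t)\Bigr)\le3.
\]

\begin{definition}
A record is \emph{losing} if $\mu[x]<\mu[\Gamma]-6\eta$. It is \emph{plausible} for $p$ if, for all $I$ and $f$,
\begin{equation}\label{eq:plaus}
\max\{\mu[A_I^f],\ \mu[O^f_I]\}<\mu[X^f_I+\err]+10\delta.
\end{equation}
The table $p$ is \emph{valid} for $(r,c)$ if no losing record is plausible for it.
\end{definition}

\begin{lemma}\label{lem:additive}
With a valid table, \TB{} has $\ALG\ge\max\{r\cdot\OPT,c\cdot\ADV\}-7\eta$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_K$ and $\mu=\mu_K$. Feed in an optimal allocation in the same way as the advice, and let $o_u$ be its normalized load, capped and frozen like $a_u$. Among the resources with final word $\theta$, let $o_t(\theta)$ be the budget-weighted average increase of $o_u$ while the word has length $t$. By \eqref{eq:round}, $(\mu,o,W)$ is a record for either label. We evaluate the functions above on the whole support of $\nu$, using the censuses of the execution.

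The algorithm's option maximizes $\sum_{u\text{ not full}}f(p_u)b_{u,k}$ for every test $f$. In the uniform case this holds because $f$ is nonnegative and nondecreasing. Integrating over the epochs in $I$ gives
\begin{equation}\label{eq:greedy}
\sum_uB_u\int_If(p_u)\,da_u\le\sum_uB_u\int_If(p_u)\,dx_u,
\end{equation}
and the same inequality with $o_u$ in place of $a_u$.

The growth of $x_u$ during $I$ occurs in stretches whose closing $\lx$ belongs to $I$, and in at most one other stretch. Among the stretches whose closing $\la$ belongs to $I$, all but at most one take place entirely during $I$. Each completed stretch carries load $1/N$. So replacing the two integrals by $A^f_I$ and $X^f_I$ costs at most $\err$ in total, and $\nu[A^f_I]\le\nu[X^f_I+\err]$.

The load counted by $O^f_I$ arrives during $I$ or the following epoch, and a single epoch contributes at most $4\delta$ to $\nu[X^f]$. Hence $\nu[O^f_I]\le\nu[X^f_I+\err]+4\delta$. By \eqref{eq:round}, passing from $\nu$ to $\mu$ costs at most $5\delta$ in either inequality. So both records are plausible, and neither is losing. Therefore
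\[
\ALG\ge\nu[x]\ge\nu[\Gamma]-6\eta-\delta.
\]
Finally, $\nu[\Gamma]\ge r\cdot\OPT$ for $W=\Rw$, and $\nu[\Gamma]\ge c\cdot\ADV-1/N$ for $W=\Cw$.
\end{proof}

\subsection{Removing the additive error}\label{sec:scale}

\begin{lemma}\label{lem:scale}
Let $k\ge12$ be an integer and let $\eta\le k^{-k-2}/28$. A table valid for $(r,c)$ yields a deterministic polynomial-time algorithm that attains $(1-12/k)(r,c)$, with no assumption on the budgets.
\end{lemma}

\begin{proof}
First suppose that we know a bound $S\ge\OPT$. Call $u$ \emph{dormant} until the algorithm has placed load $B_u/k$ on it. We run \TB{} on a virtual instance. There, all load on dormant resources goes to one extra resource of budget $S$, the \emph{sink}. When $u$ stops being dormant, it enters the virtual instance with an unused budget $B_u$. We cut the current item in two at that instant, which is possible because items are processed continuously. A uniform instance gives a uniform virtual instance.

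The algorithm's load on the sink is at most its real value, and hence at most $S$. So the virtual budgets sum to at most $(k+1)S$. The algorithm's virtual value is at most $(1+1/k)\ALG$. The virtual value of any allocation is at least its real value: either it fills the sink, or none of its redirected load is lost. After rescaling, Lemma~\ref{lem:additive} gives
\begin{equation}\label{eq:known}
(1+1/k)\ALG\ge\max\{r\cdot\OPT,c\cdot\ADV\}-7\eta(k+1)S.
\end{equation}

In general, simulate \textsc{Greedy}, and let $g_v$ be its value after item $v$. Items with $g_v=0$ can be ignored. Run $k$ copies of the algorithm above. For item $v$, copy $i$ uses the least $S=k^j\ge2g_v$ with $j\equiv i\pmod k$. It restarts, forgetting all earlier loads, whenever $S$ changes.

The final $S$ of each copy is less than $2k^k\OPT$, so the error in \eqref{eq:known} is at most $\OPT/k$. The items before its last restart have optimum at most $Sk^{-k}$. Over the $k$ copies, these bounds are distinct powers of $k$ below $2\OPT$, so their average is at most $4\OPT/k$. Apply \eqref{eq:known} to the items after the last restart of each copy. Since value is monotone and subadditive, the average of the copies earns at least
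\[
\max\{r\cdot\OPT,c\cdot\ADV\}-6\OPT/k.
\]
Giving weight $12/k$ to \textsc{Greedy} and the remaining weight to this average cancels the last term.
\end{proof}

\subsection{Extension to Display Ads and generalized assignment}\label{sec:gap}

In generalized assignment, advertiser $i$ has a capacity $K_i$. An item given to $i$ has a size $s$ and a value $sd$, both of which may depend on $i$. With free disposal \cite{FKMMP}, each advertiser keeps the most valuable fractional collection that fits. Display Ads is the case $s=1$, and it contains vertex-weighted matching.

We use the standard decomposition by value density; compare \cite{DHKMY}. The value of advertiser $i$ is
\[
\int_0^\infty\min\{K_i,\ \text{total size assigned to $i$ with }d\ge z\}\,dz.
\]
Let $z_j=(1+\gamma)^j$ for $j\in\mathbb Z$, and create resources $(i,j)$ with budgets $K_i(z_j-z_{j-1})$. Giving an item to $i$ becomes an option that places load $s(z_j-z_{j-1})$ on each $(i,j)$ with $\gamma d\le z_j\le d$. The new value of any allocation is at most the integral. It is at least $1-2\gamma$ times the original value, as one sees by counting only the kept items. So the weighted case of Lemma~\ref{lem:scale} applies to these problems, with a further factor $1-2\gamma$.

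\section{A matching upper bound on the robustness-consistency tradeoff}\label{sec:ub}

This section proves the converse of Lemma~\ref{lem:additive}. Throughout, ``attainable'' refers to matching with integral advice, vertex-weighted or unweighted according to the choice of $\cT$.

\begin{proposition}\label{prop:complete}
For suitable $N$ and $\delta$, computable from $\eta$, every attainable pair has a valid table.
\end{proposition}

\subsection{Description of adversaries}

Our hard instances consist of many conditionally independent copies of one random resource.

\begin{definition}
A \emph{template} consists of the following random objects, each with finitely many values.
\begin{itemize}
\item A public sequence $\omega=(\omega_1,\dots,\omega_L)$, which determines a label $W\in\{\Rw,\Cw\}$.
\item A sequence of \emph{signals} $H_t$ of bounded length. The signal $H_t$ determines the earlier signals, a \emph{stage} $s_t\le L$ that is nondecreasing in $t$, the prefix $\omega_{\le s_t}$, a price $p_t>0$ and a number $a_t\ge0$. In the unweighted case, $p_t\in[\eta,1+\eta]$.
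\item A bit $Z$ and numbers $o_t\ge0$. We require $\sum_to_t\le1$ and $a:=\sum_ta_t\le1$.
\item \emph{Supplies} $\lambda_{s,f}$, for $s\le L$ and $f\in\cT$, determined by $\omega_{\le s}$.
\end{itemize}
They must satisfy three conditions.
\begin{enumerate}
\item[(T1)] Given $\omega_{\le s}$, the sequence of signals of stage at most $s$ is independent of $\omega$.
\item[(T2)] $\E[Z\mid H_t]\le p_t$ whenever signal $t$ exists.
\item[(T3)] $\E[\sum_{t:s_t=s}f(p_t)a_t\mid\omega]\le\lambda_{s,f}$, and the same holds with $o_t$ in place of $a_t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:template}
If $(r,c)$ is attainable, then every template satisfies $\Pr[Z=0]+\E\sum_{s,f}\lambda_{s,f}\ge\E[\Gamma]$, where $\Gamma$ is given by \eqref{eq:target}.
\end{lemma}

\begin{proof}
Consider the weighted case first, and write $\lambda_s$ for the only supply of stage $s$. Let $T$ bound the number of signals. Take $h$ cohorts of $n$ resources, each resource having budget $1/(hn)$. Draw $\omega$, and then draw signals, $Z$ and $o$ for every resource independently given $\omega$.

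Stage $s$ has $h+T$ rounds. In round $g+i$, each resource of cohort $g$ shows its $i$th signal of that stage, if it has one. One item then arrives. It has an option for each resource that is showing a signal $H_t$, and this option places load $\lambda_s/(hp_t)$ on that resource. The advice asks for load $a_t/(hn)$ on the resource, and the offline allocation asks for $o_t/(hn)$.

Different cohorts have different values of $i$ in a given round. So by (T3), the conditional mean of either request is at most the whole item. Trim any request that is too large. By the law of large numbers, the expected loss tends to $0$ as $n\to\infty$. After the last stage, each resource with $Z=0$ receives a private item, which both the advice and the offline allocation use to fill it. Thus
\[
\E\bigl[r\cdot\OPT\cdot\I\{W=\Rw\}+c\cdot\ADV\cdot\I\{W=\Cw\}\bigr]\ge\E[\Gamma]-o(1).
\]

An algorithm earns from $u$ at most $B_u(1-Z_u)$ plus $Z_u$ times the load placed on $u$ during the stages. Suppose that $u$ is showing $H_t$ in stage $s$. Everything the algorithm has seen is determined by $H_t$ and the other resources' signals of stage at most $s$. By (T1), the latter carry no further information about $Z_u$. By (T2), a unit of load on $u$ is therefore worth at most $p_t$ in conditional expectation. Each item is then worth at most $\lambda_s/h$, and
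\[
\E[\ALG]\le\Pr[Z=0]+(1+T/h)\,\E\textstyle\sum_s\lambda_s.
\]
Apply Lemma~\ref{lem:lift}, and let $n\to\infty$ and then $h\to\infty$.

In the unweighted case, write $\lambda_{s,i}$ for the supply of $f_i$, and put $\lambda_{s,1/\eta+2}=0$. Since $f_i\ge f_{i+1}$, we may lower the supplies so that $\lambda_{s,i}\ge\lambda_{s,i+1}$. Each round now has one item for each $i$. It has load $(\lambda_{s,i}-\lambda_{s,i+1})/(\eta h)$ and is adjacent to the resources showing a price of at most $i\eta$. The instance is uniform. Items $i,i+1,\dots$ have total load $\lambda_{s,i}/(\eta h)$, and $f_i(p)=\eta$ whenever $p>(i-1)\eta$. So (T3) gives Hall's condition for the mean requests. A unit of load from item $i$ is worth at most $i\eta$ to the algorithm, so a round is worth at most $\sum_i\lambda_{s,i}/h$. The rest of the proof is the same.
\end{proof}

\subsection{A calibrated table}\label{sec:cal}

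We first fix the parameters. Choose integers $1/\zeta$ and $J$ with $2\zeta+4/\sqrt J+2\sqrt{2\zeta}\le\eta^2/2$, and put
\[
\Delta_0=\zeta^{2J},\qquad L_0=3/\Delta_0^2,\qquad L=L_0/\eta,\qquad\gamma=\eta/(L|\cT|).
\]
Choose $N$ large, and then $\delta$ small, so that
\begin{equation}\label{eq:par}
8/\sqrt N+10\delta\le\gamma\eta,\qquad 6\delta\,(2L_0+\sqrt K/\Delta_0)\le\eta^2/2.
\end{equation}
This is possible because $\delta\sqrt K\to0$ as $\delta\to0$ with $N$ fixed.

Assume from now on that no table is valid for $(r,c)$. We will construct a template that violates Lemma~\ref{lem:template}.

\begin{lemma}\label{lem:fix}
There are a table $p$ and a finitely supported distribution on losing records, all plausible for $p$, with the following property. If we draw a record and then $\theta\sim\mu$, we have $p_t=\eta+\E[Z\mid Y_t]$. Moreover,
\begin{equation}\label{eq:cal}
\E[\err]\le8/\sqrt N\qquad\text{and}\qquad\E\sum_{f\in\cT}X^f_{[0,K]}\le\E[Zx]+2\eta.
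\end{equation}
\end{lemma}

\begin{proof}
Each losing record is plausible for an open set of tables, and these sets cover the cube of all tables. Take a finite subcover and a partition of unity subordinate to it. This assigns to each $p$, continuously, a distribution on losing records that are plausible for $p$. Let $\E_p$ denote the resulting expectation. For each cell $y$, map
\[
p(y)\ \longmapsto\ p(y)+\E_p\bigl[(Z+\eta-p(y))\,\I\{Y_t=y\text{ for some }t\}\bigr].
\]
This is a continuous map of the cube to itself. A fixed point, which exists by Brouwer's theorem, has the first property.

Keep $Y_t$ constant after the word ends. Since $Y_t$ determines $Y_{t-1}$, the process $p_t$ is a martingale, and its total variance is at most $1/4$. The endpoints of stretches are stopping times. By Doob's $L^2$ inequality, the squared ranges of $p_t$ over the $N$ stretches of one letter have expected sum at most $16\cdot\frac14=4$. Cauchy--Schwarz gives $\E[\err]\le4/N+4/\sqrt N$.

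Finally, optional stopping at each letter $\lx$ gives $\E\frac1N\sum_{t:\theta_t=\lx}p_t=\E[(Z+\eta)x]$. Together with $\sum_ff(p)\le p+\eta$, this proves the last inequality.
\end{proof}

\subsection{Choosing the public sequence}

The public sequence has to reveal $W$ eventually. It cannot reveal each epoch's census in advance, because the prices are calibrated only to the censuses of earlier epochs. We will reveal a coarse version of the posterior probability of $W$. We will then show that, at a suitable resolution, knowing its next step barely changes the forecast of $Z$.

Let $q_j=\Pr[W=\Cw\mid\mu_j]$ for $j\le K$, and let $q_{K+1}=\I\{W=\Cw\}$. Let $\theta_{\le j}$ be $\theta$ cut after its $j$th bar. Given the record, $\theta_{\le j}$ has law $\mu_j$. Hence
\begin{equation}\label{eq:indep}
\theta_{\le j}\text{ is independent of the record given }\mu_j.
\end{equation}

We interpolate $(q_j)$ using the Skorokhod embedding \cite{Obl}: any law on $[0,1]$ with mean $q$ is the law of a Brownian motion started at $q$ and stopped before leaving $[0,1]$. Fix such an embedding for the law of $q_j$ given each value of $\mu_{j-1}$. Given the record and $\theta$, sample the $K+1$ stopped paths independently, the $j$th conditioned to end at $q_j$, and concatenate them. Given the record and this path, $\theta$ still has law $\mu$.

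Now reveal the path gradually, and reveal $(\mu_j,\theta_{\le j})$ when its $j$th segment ends. By \eqref{eq:indep}, each segment is a stopped Brownian motion given everything revealed before it. So the path is a continuous martingale that ends at $\I\{W=\Cw\}$.

For a mesh $\Delta\in\{\zeta^2,\zeta^4,\dots,\zeta^{2J}\}$, let $\omega_1$ be the first point of $\Delta\mathbb Z$ that the path visits. Let $\omega_{s+1}$ be the next such point different from $\omega_s$. Sample the path at these visits, for all $J$ meshes, and at the endpoints of the segments. This gives a discrete-time martingale $Q_n$, which we keep constant after the path ends. Let $\cF_n$ be the information revealed up to sample $n$. Let $n_0<n_1<\cdots$ index the endpoints of the segments, so that $Q_{n_j}=q_j$.

For a given mesh, let $S_s$ index the visit that defines $\omega_s$. After absorption at $0$ or $1$, put $S_s=\infty$ and keep $\omega_s$ constant. Given $\cF_{S_s}$, the rest of $\omega$ is an absorbed simple random walk from $\omega_s$. In particular, $\widehat L=\min\{s:S_s=\infty\}$ has mean at most $2+\Delta^{-2}/4\le L_0$. Put
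\[
s(n)=\min\{s:S_s\ge n\},\qquad \xi_n=\omega_{s(n)},\qquad\cF'_n=\cF_n\vee\sigma(\xi_n).
\]
The $\cF'_n$ form a filtration, in which the next grid point is always known.

\begin{lemma}\label{lem:mesh}
For one of the $J$ meshes, $G:=\sup_n\bigl|\E[Z\mid\cF'_n]-\E[Z\mid\cF_n]\bigr|$ satisfies $\E[G]\le\eta^2/2$.
\end{lemma}

\begin{proof}
Write $\E_n$ for conditioning on $\cF_n$. Let $v_n=\E_n(Q_{n+1}-Q_n)^2$ and $k_n=\E_n[Z(Q_{n+1}-Q_n)]/v_n$, with $k_n=0$ if $v_n=0$. These do not depend on the mesh. Cauchy--Schwarz gives $k_n^2v_n\le\E_n(\E_{n+1}Z-\E_nZ)^2$, so
\begin{equation}\label{eq:energy}
\E\textstyle\sum_nk_n^2v_n\le1.
\end{equation}
Call an index $i$ \emph{slow} if $|k_i|\Delta\le\zeta$, \emph{fast} if $|k_i|\Delta>1/\zeta$, and \emph{medium} otherwise. An index is medium for at most one mesh. Choose a mesh for which the medium indices contribute at most $1/J$ to \eqref{eq:energy}.

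Fix $n$ and let $S=S_{s(n)}$. If $\xi_n$ is determined by $\cF_n$, the two forecasts agree. Otherwise $\xi_n=Q_S$ has two possible values, at a distance $\ell\in\{\Delta,2\Delta\}$, and both keep positive probability until time $S$. Let $\pi_n$ be the probability, given $\cF_n$, of the value that $\xi_n$ actually takes. For any $U\in L^2$,
\begin{equation}\label{eq:shift}
\bigl|\E[U\mid\cF_n']-\E_nU\bigr|=\frac{|\operatorname{Cov}_n(U,Q_S)|}{\ell\,\pi_n}.
\end{equation}
For $U=Z$ the covariance is $\E_n\sum_{n\le i<S}k_iv_i$. We bound the contributions of the three kinds of indices to \eqref{eq:shift} separately.

\textbf{Slow indices.} We have $\E_n\sum_{n\le i<S}v_i=\ell^2\pi_n(1-\pi_n)$. So they contribute at most $\zeta\ell/\Delta\le2\zeta$.

\textbf{Medium indices.} Their contribution equals \eqref{eq:shift} for $U=\sum_{i\text{ medium}}k_i(Q_{i+1}-Q_i)$, and $\|U\|_2\le1/\sqrt J$. Apply Doob's $L^2$ inequality in each of the two filtrations. The supremum over $n$ then has mean at most $4/\sqrt J$.

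\textbf{Fast indices.} Let $F=\sum_{i\text{ fast}}|k_i|v_i/(\Delta\pi_i)$. We have $\E_i[1/\pi_i]\le2$, and $|k_i|/\Delta\le\zeta k_i^2$ for fast $i$. Hence $\E F\le2\zeta$. For $n\le i<S$ we have $\xi_i=\xi_n$, and $\E_i[\I\{\xi_i=y\}/\pi_i]=1$ for both possible values $y$. It follows that
\[
\E[F\mid\cF_n']\ge\frac1{\Delta\pi_n}\,\E_n\sum_{n\le i<S,\ i\text{ fast}}|k_i|v_i,
\]
which bounds their contribution. By Doob's maximal inequality, $\min\{1,\sup_n\E[F\mid\cF'_n]\}$ has mean at most $2\sqrt{2\zeta}$.

Since $G\le1$, adding the three bounds proves the lemma.
\end{proof}

Fix this mesh, and let $y_j=(\omega_1,\dots,\omega_{s(n_j)})$. For a position $t$ belonging to epoch $j$, define the signal $H_t=(Y_t,y_0,\dots,y_j)$ and its stage $s_t=s(n_j)$. Let $t^*$ be the first position with $\E[Z\mid H_t]>p_t$, if there is one.

\begin{lemma}\label{lem:stop}
The position $t^*$ exists with probability at most $\eta$.
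\end{lemma}

\begin{proof}
Let $m_t=p_t-\eta$, and let $\bar m_j=\E[Z\mid\cF_{n_j}]$. Given $\mu_j$, the first $j$ segments of the path are independent of the record and $\theta$. Hence $\bar m_j$ is the value of $m_t$ at bar $j$. For the same reason, $m_t$ remains a martingale through epoch $j$ after conditioning on $\cF_{n_{j-1}}$.

Let $D_j$ be the event that $t^*$ belongs to epoch $j$. By the definition of $t^*$,
\begin{equation}\label{eq:two}
\eta\Pr[t^*\text{ exists}]\le\sum_{j\ge0}\E[(Z-\bar m_j)\I_{D_j}]+\sum_{j\ge1}\E[(\bar m_j-m_{t^*})\I_{D_j}].
\end{equation}
The events $D_j\in\cF'_{n_j}$ are disjoint, so the first sum is at most $\E G\le\eta^2/2$.

For the second sum, let $\phi_j(y)$ be the value that $(\bar m_j-m_{t^*})\I_{D_j}$ would take if $y_j$ were $y$. Here we never stop at a signal of probability zero. This variable is $\cF_{n_j}$-measurable and lies in $[-1,1]$. It vanishes unless $\theta$ has a letter in epoch $j$. By optional stopping, its mean given $\cF_{n_{j-1}}$ is zero. Therefore
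\begin{align*}
\E[\phi_j(y_j)]&=\E\sum_y\phi_j(y)\bigl(\Pr[y_j=y\mid\cF_{n_j}]-\Pr[y_j=y\mid\cF_{n_{j-1}}]\bigr)\\
&\le2\,\E\bigl[V_j\cdot\I\{\theta\text{ has a letter in epoch }j\}\bigr],
\end{align*}
where $V_j$ is the total variation distance between these two conditional laws of $y_j$.

Let $C_j$ be the event $s(n_j)\ne s(n_{j-1})$. Outside $C_j$ we have $y_j=y_{j-1}$. Only the last entry of $y_{j-1}$ can be unknown at time $n_{j-1}$. Until it is reached, the probability of its larger value is affine in $Q_n$ with slope at most $1/\Delta$. Thus
\[
V_j\le\I_{C_j}+\Pr[C_j\mid\cF_{n_{j-1}}]+|q_j-q_{j-1}|/\Delta.
\]
By \eqref{eq:indep}, the right side depends only on the record and the path. Given these, $\theta$ has a letter in epoch $j$ with probability at most $3\delta$. Also $\sum_j\Pr[C_j]\le\E\widehat L\le L_0$, and $\sum_j\E|q_j-q_{j-1}|\le\sqrt K$ by Cauchy--Schwarz. By \eqref{eq:par}, the second sum in \eqref{eq:two} is at most $\eta^2/2$.
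\end{proof}

\subsection{Proofs of Proposition~\ref{prop:complete} and Theorems~\ref{thm:main} and~\ref{thm:same}}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
We build the template from the objects above. The signals of stage at most $s$ are $\cF_{S_s}$-measurable, and the law of $\omega$ given $\cF_{S_s}$ depends only on $\omega_{\le s}$. This gives (T1).

Let $I_s$ be the interval of epochs $j$ with $s(n_j)=s$, and set
\[
\lambda_{s,f}=\E[X^f_{I_s}\mid\omega]+\gamma.
\]
By (T1), this is a function of $\omega_{\le s}$. Let $a_t=\I\{\theta_t=\la\}/N$. Given the record and the path, $I_s$ is fixed and $\theta$ has law $\mu$. So \eqref{eq:plaus} shows that (T3) holds for all $s$ and $f$ unless
\begin{equation}\label{eq:bad}
\E[\err\mid\omega]+10\delta>\gamma.
\end{equation}
By Markov's inequality, \eqref{eq:par} and \eqref{eq:cal}, this event has probability at most $\eta$.

We now make three modifications. First, in a stage $s$ where (T3) fails for $a$, set its $a_t$ to zero, and do the same for $o$. By (T1), failure for $a$ is determined by $\omega_{\le s}$, so $a_t$ is still a function of $H_t$. Second, delete all signals from $t^*$ on, which gives (T2). Third, keep only the first $L$ stages, and take the label to be $\Cw$ exactly when $\omega_L=1$. These changes preserve (T1), and the result is a template.

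Its target equals the original $\Gamma$ unless \eqref{eq:bad} holds, $t^*$ exists or $\widehat L>L$. Each of these events has probability at most $\eta$, so its expected target is at least $\E[\Gamma]-3\eta$. On the other hand, \eqref{eq:cal} and the identity $1-Z+Zx=x$ give
\[
\Pr[Z=0]+\E\sum_{s,f}\lambda_{s,f}\le\E[x]+2\eta+L|\cT|\gamma=\E[x]+3\eta<\E[\Gamma]-3\eta.
\]
The last inequality holds because every record is losing. By Lemma~\ref{lem:template}, $(r,c)$ is not attainable.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:same}]
Let $k=\lceil12/\varepsilon\rceil$ and $\eta=k^{-k-2}/28$. There are finitely many censuses, and the inequalities that define validity are semialgebraic in $(p,o)$. By Tarski's decision procedure for real closed fields \cite{Tar}, we can decide whether a valid table exists and, if so, find one with algebraic entries. If there is one, output the algorithm of Lemma~\ref{lem:scale}. Otherwise $(r,c)$ is not attainable, by Proposition~\ref{prop:complete}.

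In the weighted case, Lemma~\ref{lem:scale} covers all allocation instances, including AdWords. With $\varepsilon/2$ in place of $\varepsilon$, Section~\ref{sec:gap} covers the problems with free disposal. So any pair attainable for vertex-weighted matching with integral advice is a limit of pairs attainable for each of these problems, and hence is attainable for them. The converse holds because each of them contains vertex-weighted matching.
\end{proof}

\section{Explicit bounds on the tradeoff}\label{sec:explicit}

By Theorem~\ref{thm:same}, the algorithms in this section need only handle vertex-weighted matching with integral advice. We write $x_u\in[0,1]$ for the \emph{level} of an offline vertex, and put $h(z)=1-e^{z-1}$.

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Let $D(z)=(1-(1-r)e^z)_+$ and $P(z)=\int_0^zD$. Then $P(1)=d$, and $D<h$ on $[0,1)$. Put $\beta=1/(1+\kappa)$ and $c=1-\beta d$. For $x+\sigma\le1$, define
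\[
g(x,\sigma)=1-\frac{(D(x)-h(x+\sigma))_+}{\sigma},\qquad g(x,0)=1.
\]
This function is continuous in $\sigma$.

\begin{lemma}\label{lem:calc}
We have $\kappa>0$. For $x,\sigma\ge0$ with $x+\sigma<1$,
\[
d-P(x)+(1-\sigma)g(x,\sigma)\ge(1+\kappa)(1-x-\sigma).
\]
\end{lemma}

\begin{proof}
Let $F(x,\sigma)=d+x-P(x)-(1-\sigma)(1-g(x,\sigma))$. Then $\kappa=\inf F(0,\sigma)/(1-\sigma)\le d$, and the claimed inequality is $F(x,\sigma)\ge\kappa(1-x-\sigma)$.

Put $\lambda=1+\ln(1-r)>0$, so that $1-r=e^{\lambda-1}=d+\lambda$. For $\sigma\le\lambda$ and for $\sigma=1$ we have $F(0,\sigma)=d>0$. For $\lambda<\sigma<1$, the inequality $e^{\lambda-1}\ge e^{\sigma-1}(1+\lambda-\sigma)$ gives
\[
\sigma F(0,\sigma)=e^{\lambda-1}-\sigma\lambda-(1-\sigma)e^{\sigma-1}\ge\lambda(e^{\sigma-1}-\sigma)>0.
\]
Hence $\kappa>0$ by compactness.

If $g(x,\sigma)=1$, then $F(x,\sigma)\ge d\ge\kappa$. Otherwise $D(x)>0$, so $x-P(x)=(1-r)(e^x-1)$ and $D(x)-h(x+\sigma)=e^x(r-h(\sigma))$. Therefore $F(x,\sigma)=e^xF(0,\sigma)+(e^x-1)\lambda\ge\kappa(1-\sigma)$.
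\end{proof}

\paragraph{Algorithm description.}
A vertex that has not been advised has price $\pi_u=D(x_u)$. A vertex that was advised when its level was $x$ has price $\pi_u=\min\{D(x),h(x_u)\}$. To \emph{waterfill} is to send flow continuously to the neighbors of largest $w_u\pi_u$, for as long as this quantity is positive.

Suppose that $v$ is advised to a vertex of weight $w$ and level $x$. For $\sigma\in[0,1-x]$, consider pushing $\sigma$ to that vertex and waterfilling the remaining $1-\sigma$. Let $b(\sigma)$ be the resulting largest $w_u\pi_u$ among the neighbors of $v$. It is the minimum of this quantity over all splits that give the advised vertex at least $\sigma$, so it is continuous. The algorithm uses the least $\sigma$ with $b(\sigma)\ge w\,g(x,\sigma)$, or $\sigma=1-x$ if there is none. If $v$ has no advice, it only waterfills. Let $b_v$ be the resulting value of $b$.

\paragraph{Robustness.}
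We use the primal-dual method \cite{BJN,DJK}. Prices start at $r$ and never increase. So $\alpha_u=w_u(r-\pi_u)$ is nonnegative, and $\alpha_u+b_v\ge rw_u$ on every edge. By weak duality, it suffices to show that
\[
\sum_uw_u(x_u+\pi_u-r)-\sum_vb_v
\]
never decreases. The derivative of $x_u+\pi_u$ in $x_u$ is always at least $\pi_u$. So waterfilling adds at least $(1-\sigma)b_v$ to the first sum, and the push adds $w\sigma g$. The net change is at least $\sigma(wg-b_v)$. This is nonnegative, because either $\sigma=0$ or, by continuity, $b_v\le wg$.

\paragraph{Consistency.}
The quantity
\[
\sum_{u\text{ advised}}w_u(x_u-c)+\beta\sum_{u\text{ not advised}}w_uP(x_u)
\]
starts at $0$ and is at most $\ALG-c\cdot\ADV$. Waterfilling increases it by at least $\beta(1-\sigma)b_v$. So an arrival with advice changes it by at least
\[
w(x+\sigma-c-\beta P(x))+\beta(1-\sigma)b_v.
\]
If $x+\sigma=1$, this is nonnegative because $P(x)\le d$. Otherwise $b_v\ge wg$, and it is nonnegative by Lemma~\ref{lem:calc}. \qed

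\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Fix a small $\rho>0$ and let $s=\rho^{3/2}$. Define $b$ by $1/b+1/s=1/(\rho^2/4+\rho s)$, so that $b=(\frac14+O(\sqrt\rho))\rho^2$.

\paragraph{Algorithm description.}
Each offline vertex receives \emph{advice}, \emph{tracking} and \emph{covering} flow. Its level is their sum, capped at $1$. It is \emph{open} while its tracking flow is below $\sqrt\rho$. Let $G'$ consist of the edges whose offline endpoint is open when they arrive.

When $v$ arrives, let $\Delta_v$ be the increase in $\OPT(G')$, and let $\omega_v$ be the advised weight, or $0$ if there is no advice. The heaviest open neighbor has weight $\hat w_v\ge\Delta_v$. If $\omega_v\ge\rho\Delta_v$, follow the advice. Otherwise put $v$ in a set $V'$ and split it as follows.
\begin{itemize}
\item Send tracking flow $y_v=(\rho\Delta_v-\omega_v)/\hat w_v\le\rho$ to the heaviest open neighbor.
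\item Send up to $s$ units of covering flow, always to the heaviest neighbor whose covering flow is below $b$.
\item Send $1-s-y_v$ along the advice.
\end{itemize}

\paragraph{Robustness.}
The advice and tracking flows of $v$ have weight at least $(1-s-\rho)\rho\Delta_v$. No vertex receives more than $1+\sqrt\rho+\rho$ of these flows. Hence $\ALG\ge(1-O(\sqrt\rho))\rho\,\OPT(G')$. The vertices that are not open at the end have weight at most $\ALG/\sqrt\rho$, so $\OPT\le\OPT(G')+\ALG/\sqrt\rho$. The algorithm is therefore $(1-O(\sqrt\rho))\rho$-robust.

\paragraph{Consistency.}
Let $T$ be the total weight of the covering flow. For an edge $(u,v)$ with $v\in V'$, either $u$ ends with covering flow $b$, or $v$ sent $s$ units to vertices at least as heavy as $u$. So any matching of $V'$ has weight at most $T/b+T/s$. The maximum weight of a matching is submodular in the set of online vertices \cite{Sha}, and hence $\sum_{v\in V'}\Delta_v\le T/b+T/s$.

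Next, $\omega_vy_v\le\rho^2\Delta_v/4$ and $\omega_vs\le\rho s\Delta_v$ for $v\in V'$. Summing over the offline vertices gives
\[
\ALG-(1-b)\ADV\ge T-\sum_{v\in V'}\omega_v(s+y_v)\ge T-(\rho^2/4+\rho s)\sum_{v\in V'}\Delta_v\ge0.
\]
So the algorithm is $(1-b)$-consistent. \qed

\subsection{Proof of Theorem~\ref{thm:upper}(a)}

Write $g(z)=\tau(1-e^{-z/\tau})$ and $m=2-\tau-e^{-\tau}$, and note that $m\ge1-1/e\ge r$. If the claimed inequality fails, there is a $q\in(0,1)$ for which both
\[
\Phi_A=(1-q)(m-r)+q(1-\tau-c)\qquad\text{and}\qquad\Phi_B=(1-q)(g(1)-r)+q\,g(1-c)
\]
are negative. We build a template with two stages. The first public symbol is constant. The second is $W$, with $\Pr[W=\Cw]=q$. All prices are $p_t=\E[Z\mid H_t]$.

Let $\xi$ be an independent exponential variable with mean $1$. In a \emph{search of length $T$}, the resource emits a signal at each point of a fine grid in $[0,\min\{\xi,T\})$. If $\xi<T$, then $o_t=1$ at the last of these signals. In our searches $Z=1$ will imply $\xi<T$. So as the grid is refined,
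\[
\E\sum_tp_to_t\ \longrightarrow\ \int_0^T\E[Z\,\I\{\xi>z\}]\,dz=\E[Z\xi].
\]
The resource has one of two types, which its first signal reveals.

\textbf{Type A.} It has a single signal in stage 1, with $a_t=1$. If $W=\Cw$, then $Z=1$. If $W=\Rw$, it runs a search of length $\tau$ in stage 2, and $Z=\I\{\xi<\tau\}$.

\textbf{Type B.} It runs a search of length $1/\tau$ in stage 1 and is never advised. If $W=\Rw$, then $Z=\I\{\tau\xi<1\}$. If $W=\Cw$, then $Z=\I\{\tau\xi<1-c\}$.

Choose the probabilities of the types so that the two requests in (T3) are equal in stage 1. Let $\lambda_1$ be their common value, and let $\lambda_2$ be the request in stage 2. Write $\lambda_1$ as $1-\tau$ times the request of type A plus $\tau$ times that of type B. Then $\Pr[Z=0]+\E[\lambda_1+\lambda_2]-\E[\Gamma]$ splits into one term for each type. In the limit, the term for type A is
\[
(1-q)\bigl(\E\min\{1,1-\tau+\xi\}-r\bigr)+q(1-\tau-c)=\Phi_A,
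\]
and the term for type B is
\[
(1-q)\bigl(\E\min\{1,\tau\xi\}-r\bigr)+q\,\E\min\{1-c,\tau\xi\}=\Phi_B.
\]
Both are negative, so a fine enough grid contradicts Lemma~\ref{lem:template}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}(b)}

Fix an $r$-robust algorithm with $r=1-1/e$. Take a set $U$ of $n$ offline vertices, where $n$ is a large power of two. For $S\subseteq U$, let
\[
\Psi(S)=\sum_{u\in U}\int_0^{x_u}h-\sum_{u\in S}h(x_u)=\ALG-rn+\sum_{u\notin S}h(x_u).
\]
The adversary plays in rounds. At the start of a round, the advice matches all online vertices so far onto a set $A$. Let $\psi=\Psi(A)$, which is initially $0$, and let $F=U\setminus A$.

At step $t$, present a vertex adjacent to $F$, and advise it to a vertex $u_t\in F$ of lowest level $\ell_t$. Let $y_t$ be the flow that the algorithm sends to $u_t$. Let $u'_t$ be a vertex of $F\setminus\{u_t\}$ whose level $\ell'_t$ is now lowest. Remove $u_t$ and $u'_t$ from $F$. The round ends when $F$ is empty.

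We have $\ell_t\le\ell_t'\le\ell_{t+1}$. Since $h'\le-1/e$, step $t$ increases $\sum_u\int_0^{x_u}h$ by at most $h(\ell_t)-y_t^2/(2e)$. Moreover $\sum_t(h(\ell_t)-h(\ell'_t))\le1$, and $h$ is $1$-Lipschitz. At the end of the round we therefore have
\begin{equation}\label{eq:psi}
\Psi(A\cup\{u'_t\}_t)\le\psi+1-\frac1{2e}\sum_ty_t^2,\qquad\Psi(A\cup\{u_t\}_t)\le\psi+\sum_ty_t.
\end{equation}

The adversary could now finish with the triangular instance of \cite{KVV} on $\{u_t\}_t$, without advice, removing a vertex of lowest level after each arrival. The graph would then have a perfect matching, in which this round's arrivals use the vertices $u'_t$. Robustness and the same telescoping sum would give
\[
0\le\ALG-rn=\Psi(U)\le\psi+2-\frac1{2e}\sum_ty_t^2.
\]
So $\sum_ty_t^2\le2e(\psi+2)$, whether or not the adversary finishes in this way. A round has at most $n/2$ steps, and hence $\sum_ty_t\le\sqrt{en(\psi+2)}$.

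Instead of finishing, the adversary starts the next round. By \eqref{eq:psi} and induction, $\psi\le o(n)$ after any fixed number $k$ of rounds. At that point $\ALG\le rn+o(n)$, while $\ADV=(1-2^{-k})n$. Letting $n\to\infty$ and then $k\to\infty$ shows that the consistency is at most $r$. \qed

\section{Conclusion and Open Problems}\label{sec:end}

The optimal robustness-consistency tradeoff of online fractional matching can be computed, and attained in polynomial time, to any fixed precision. With vertex weights, it coincides with the optimal tradeoff of AdWords, Display Ads and generalized assignment.

Two questions remain. The first is whether $c^*$ has a usable analytic description, since our explicit bounds meet only at the two ends of the range. The second is whether the dependence on $\varepsilon$ in Theorem~\ref{thm:main} can be made polynomial, which would also bring a numerical evaluation of $c^*$ within reach.

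\end{document}
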